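# Splitting of the ordered phase in driven Potts heat engines for every number of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the driven $q$-state Potts model in contact with a hot and a cold reservoir. Henkes, Forão, Barato and Fiore found numerically, for $q=3$ and $4$, that its ordered states disappear one at a time through $q-1$ transitions, and they conjectured the same for all $q$. We prove the splitting for every $q\ge3$ in two regimes of the mean-field (MF) model and locate the transitions. Strong driving gives the conjectured $q-1$ transitions. Weak driving, in a range that contains any fixed force once $q$ is large, gives $q$ transitions and up to $q+1$ stable fixed points. The splitting therefore occurs for all $q$, but the conjectured count is not universal. We also determine which ordered states are heat engines at strong coupling. On the lattice, under an explicit condition on the force, we prove that one state takes over in a time independent of the system size.

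## I. Introduction

Stochastic thermodynamics assigns heat and work to the jumps of a Markov process [1]. Applied to interacting units, it describes engines whose performance depends on collective order [2,3], so that their phase diagram becomes part of their thermodynamics.

Potts models are a standard setting for such questions. The equilibrium MF landscape is known for all $q$ without a field [4] and for $q=3$ in arbitrary fields [5]. Nonreversible versions have been analyzed with cyclic driving at one temperature [6,7]. With two reservoirs and no force, the steady state is an equilibrium distribution at the mean inverse temperature [8].

Opposite forces attached to the two reservoirs can split a phase transition, so that each ordered state disappears at its own coupling [9,10]. For two-state units the force acts as a magnetic field and the MF engine is the metastable branch [11]. Henkes *et al.* [12] introduced a $q$-state model in which the force has nonzero cycle affinities, so this equilibrium reduction fails. For $q=3,4$ they observed $q-1$ transitions, an engine on the branch dominated by state $q-1$, and similar behavior on the square lattice. They left general $q$ as a conjecture.

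Here we treat every $q\ge3$. For weak driving we classify the stable fixed points with estimates uniform in $q$ and in the temperatures (Theorem 1). For strong driving we obtain the conjectured cascade with explicit thresholds (Theorem 2). We then find all engine branches at strong coupling (Theorem 3) and show that the lattice model behaves differently (Theorem 4). All results are analytical.

Section II defines the model. Section III proves the splitting, Sec. IV treats the engine, and Sec. V the lattice. Section VI concludes and lists what remains open.

## II. General model

### A. System, driving, and transition rates

We use the model of Ref. [12]. Each unit has a state in $\{0,\dots,q-1\}$, and each pair of neighbors in the same state has energy $\epsilon<0$. The inverse temperatures are $\beta_1>\beta_2>0$, and $F>0$ is the force.

A jump to a lower state receives work $F/(q-2)$ if mediated by the cold reservoir and $-F/(q-2)$ if mediated by the hot one. The signs are reversed for a jump to a higher state. Reservoir $\nu$ induces a jump at rate $\exp[-\beta_\nu(\Delta E-\text{work})/2]$.

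With $\bar\beta=(\beta_1+\beta_2)/2$, define
$$
a=\frac{\beta_1}{2\bar\beta},\quad b=\frac{\beta_2}{2\bar\beta},\quad \rho=a-b,\quad K=-\bar\beta\epsilon,\quad f=\frac{\bar\beta F}{q-2},\quad h=\rho f .
$$
Note that $a+b=1$. A jump with $x=-\bar\beta\Delta E$ has total rate
$$
D(x)=e^{a(x+f)}+e^{b(x-f)}\quad\text{or}\quad U(x)=e^{a(x-f)}+e^{b(x+f)},\tag{1}
$$
according to whether it goes down or up. The logarithmic derivatives of $D$ and $U$ lie in $[b,a]$, and
$$
D(x)=e^{x+h}U(-x),\qquad D(x)-U(x)=2\sinh(af)e^{ax}-2\sinh(bf)e^{bx}.\tag{2}
$$
The first identity is the one behind the mappings of Refs. [8,11].

### B. Mean-field model

Let $n_i$ be the density of state $i$ and $y_i=Kn_i$, so that $\sum_i y_i=K$. The rate equations are
$$
\dot y_i=\sum_{j\ne i}(T_{ji}-T_{ij}),\qquad T_{ij}=y_iW_{ij},\tag{3}
$$
where $W_{ij}=D(y_j-y_i)$ for $j<i$ and $W_{ij}=U(y_j-y_i)$ for $j>i$. Thus $T_{ij}$ is the flux from $i$ to $j$.

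Put $\mu(y)=\ln y-y$, $\mu_i=\mu(y_i)$ and $\tau_{ij}=\operatorname{sgn}(j-i)$. By Eq. (2),
$$
T_{ji}/T_{ij}=e^{\mu_j-\mu_i+h\tau_{ij}}.\tag{4}
$$
Let $\sigma_{ij}$ be the logarithmic derivative of the rate $W_{ij}$ with respect to its argument. Equation (2) gives $\sigma_{ij}+\sigma_{ji}=1$. The linearization of Eq. (3) is
$$
\dot v_i=\sum_{j\neq i}(B_{ji}v_j-B_{ij}v_i),\qquad B_{ij}=W_{ij}\Big[1-y_i\Big(\sigma_{ij}+\sigma_{ji}\frac{T_{ji}}{T_{ij}}\Big)\Big].\tag{5}
$$
A fixed point is *stable* if all eigenvalues on the hyperplane $\sum_i v_i=0$ have negative real part.

At a fixed point, the upward and downward fluxes across each cut $\{0,\dots,l\}\,|\,\{l+1,\dots,q-1\}$ are equal. Hence no flux exceeds the sum of all upward fluxes.

### C. Power

Weighting the work of each jump by the two terms of Eq. (1) gives the power supplied per unit,
$$
P=\frac{F}{(q-2)K}\sum_{i<j}(T_{ij}+T_{ji})\tanh\frac{\rho(y_i-y_j)+f}{2}.\tag{6}
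$$
A fixed point is a heat engine if $-P>0$.

## III. Splitting of the ordered phase

### A. Ordered and disordered fixed points

For weak driving, call a fixed point *ordered of type $k$* if $y_k>1>y_j$ for all $j\ne k$, and *disordered* if all $y_j<1$.

Let $w(\xi)\in(0,1)$ solve $we^{-w}=\xi$, and put $y(Y)=w(Ye^{-Y})$. At $F=0$ the ordered branches have $y_k=Y>1$ and $y_j=y(Y)$. They end at the equilibrium spinodal [4]
$$
K_s=\min_{Y>1}\,[Y+(q-1)y(Y)],
$$
attained at a point $Y_s$. Since $y(1.6)<0.58$, we have $K_s\le0.92q$ for all $q\geq3$.

### B. Phase transitions at weak driving

In this subsection, all constants, including those in $O(\cdot)$, are independent of $q$, $\beta_1$ and $\beta_2$.

**Theorem 1.** There is an absolute constant $f_0>0$ with the following property. For all $q\ge3$, $\beta_1>\beta_2>0$ and $0<f\le f_0$, there are thresholds
$$K_0<K_1<\dots<K_{q-1}<0.95q$$
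such that:

(i) A stable ordered fixed point of type $k$ exists for every $K>K_k$. It disappears in a saddle-node bifurcation at $K_k$.

(ii) For $K\le0.95q$ there are exactly $1+\#\{k:K_k<K\}$ stable fixed points, one of them disordered. For $K\ge1.05q$ there are exactly $q$.

(iii) The thresholds satisfy
$$
K_k=K_s+h\,\frac{Y_s}{Y_s-1}\,\frac{2k-q+1}{q-1}+O(hf).\tag{7}
$$

The hypothesis reads $F\le f_0(q-2)/\bar\beta$. It holds for any fixed force and temperatures once $q$ is large. There are then $q$ distinct saddle-node transitions of ordered states, and $q+1$ stable fixed points for $K_{q-1}<K\le0.95q$. Both numbers exceed those conjectured in Ref. [12].

Uniformity in $q$ comes from a Doeblin-type estimate. Set $W_{ii}=2$ and $\Pi_{ij}=W_{ij}/\sum_lW_{il}$. Write $\operatorname{osc}u=\max_i u_i-\min_i u_i$.

**Lemma 1.** For all $y,u\in\mathbb R^q$, $\operatorname{osc}u\le3e^{4f}\operatorname{osc}(u-\Pi u)$.

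*Proof.* Let $\bar\Pi$ be the matrix $\Pi$ at $f=0$, so that $\Pi\ge e^{-2f}\bar\Pi$ entrywise. Define probability vectors $\pi^a_j\propto e^{ay_j}$ and $\pi^b_j\propto e^{by_j}$. Row $i$ of $\bar\Pi$ is the mixture
$$\frac{\pi^b_i\,\pi^a+\pi^a_i\,\pi^b}{\pi^a_i+\pi^b_i}.$$
The Cauchy–Schwarz inequality gives $\sum_i(\pi_i^a)^2/(\pi^a_i+\pi^b_i)\ge1/2$. Hence $\pi^a\bar\Pi\ge\pi^b/2$, and likewise $\pi^b\bar\Pi\ge\pi^a/2$.

Every row of $Q=(\Pi+\Pi^2)/2$ therefore dominates $e^{-4f}(\pi^a+\pi^b)/4$. This implies $\operatorname{osc}Qu\le(1-e^{-4f}/2)\operatorname{osc}u$. The identity $u-Qu=(I+\Pi/2)(u-\Pi u)$ completes the proof. ∎

*Proof of Theorem 1.* We decrease $f_0$ whenever necessary, and recall that $h<f$.

**Step 1: all $\mu_i$ nearly agree.** By Eq. (4), a fixed point satisfies
$$
e^{\mu_i}=\sum_j\Pi_{ij}e^{\mu_j+h\tau_{ij}}.
$$
Lemma 1 with $u_i=e^{\mu_i}$ gives $\operatorname{osc}u=O(h)\max_i u_i$. Thus $\mu_i-\mu_j=O(h)$ for all $i,j$. Whenever this relation holds, Eq. (5) becomes
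$$
B_{ij}=W_{ij}\,[1-y_i(1+O(h))].\tag{8}
$$

**Step 2: a stable point has at most one coordinate above 1.** Let $K\notin(0.95q,1.05q)$. Some $y_i$ then lies outside $[0.96,1.04]$. Since $\mu$ has its unique maximum at 1, Step 1 gives $|y_j-1|>0.03$ for every $j$. By Eq. (8), $B_{ij}$ has the sign of $1-y_i$.

The Gershgorin disc of column $i$ of the Jacobian therefore lies in the closed left half-plane if $y_i<1$, and in the closed right half-plane if $y_i>1$. Suppose that $p$ coordinates exceed 1. Adding $t\operatorname{diag}(\operatorname{sgn}(y_i-1))$ with $t>0$ separates the two groups of discs and puts exactly $p$ eigenvalues in the right half-plane.

Letting $t\to0$ leaves at least $p$ eigenvalues with nonnegative real part. Conservation of $K$ accounts for one of them, so stability requires $p\le1$.

**Step 3: construction of the branches.** Fix $k$ and $y_k=Y\in(0,0.97]\cup[1.03,\infty)$. Put $\theta_k=0$, and for $j\ne k$ write $y_j=w(Ye^{-Y}e^{\theta_j})$. Then $\theta_j=\mu_j-\mu_k$. Restrict to $\|\theta\|_\infty\le\theta_*$, with $\theta_*$ a small absolute constant, so that $y_j\le0.98$. Define
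$$
G_i(\theta,Y)=e^{\theta_i}-\sum_j\Pi_{ij}e^{\theta_j+h\tau_{ij}}.
$$
Each $\dot y_i$ is a negative multiple of $G_i$, and $\sum_i\dot y_i=0$. So $G$ vanishes as soon as it is a constant vector. It suffices to solve $G=0$ modulo constants, in the norm $\operatorname{osc}$.

The derivatives of $y_j$ and $\ln W_{ij}$ with respect to $(\theta,Y)$, up to third order, are bounded along directions of unit supremum norm. The corresponding derivatives of $\Pi_{ij}$ are therefore $O(\Pi_{ij})$. Since $G=(I-\Pi)(e^\theta-1)+O(h)$, also after differentiation, we obtain
$$
G(0,Y)=O(h),\qquad \partial_\theta G=I-\Pi(0,Y)+O(\|\theta\|_\infty+h).
$$
Moreover, $\partial_YG$ and $\partial_Y^2G$ are $O(\|\theta\|_\infty+h)$, and the other second derivatives are bounded.

By Lemma 1, $I-\Pi(0,Y)$ has a bounded inverse from vectors modulo constants to $\{\theta_k=0\}$. The contraction principle gives a unique solution $\theta(Y)$ in the ball, and implicit differentiation gives
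$$
\theta,\ \theta',\ \theta''=O(h).\tag{9}
$$
By Steps 1 and 2, every stable fixed point with $K\notin(0.95q,1.05q)$ lies on one of these branches.

For disordered points take $k=0$ and $Y\le0.97$. For $j\neq0$,
$$y_j'=\frac{y_j}{1-y_j}\,(\mu'(Y)+\theta_j')>0.$$
So $K$ increases from 0 to at least $0.96q$ along this branch. All $B_{ij}$ are positive there, so Eq. (5) is an irreducible master equation and the point is stable. This gives exactly one disordered point for $K\le0.95q$. There is none for $K\ge q$.

**Step 4: each ordered branch has one turning point.** For $Y\ge1.03$, let $\mathcal K_k(Y)=Y+\sum_{j\ne k}y_j$. Differentiating $\mu(y)=\mu(Y)$ gives
$$
y'=-\frac{y(Y-1)}{Y(1-y)},\qquad y''=y\,\frac{(Y-1)^2-(1-y)^2}{Y^2(1-y)^3}.
$$
We have $Y-1>1-y$, because $\mu(1+t)>\mu(1-t)$ for $0<t<1$. Hence $y''/y$ is positive. It tends to 1 as $Y\to\infty$, so it is bounded below on $[1.03,\infty)$. Also $-y'(1.03)>0.9$.

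By Eq. (9), $y_j$ and its first two derivatives differ from those of $y$ by $O(hy)$. Thus $\mathcal K_k''\ge c(q-1)y$ for some $c>0$, and $\mathcal K_k'(1.03)<0$. Since $\mathcal K_k\to\infty$, it has a unique nondegenerate minimum. Call its value $K_k$.

**Step 5: stability.** Let $-M$ be the Jacobian of the equations for the minority coordinates $y_j$, $j\ne k$, at fixed $Y$. The off-diagonal entries of $M$ are $-B_{ji}<0$, and its column sums are $B_{ik}>0$. So $M^{-1}$ has positive entries.

Put $\gamma_i=-B_{ki}$, which is positive by Eq. (8). At fixed $K$ the Jacobian is $J=-M+\gamma\mathbf 1^{T}$, whose off-diagonal entries are positive. Differentiating the fixed-point equations in $Y$ gives $\mathcal K_k'=1-\mathbf 1^TM^{-1}\gamma$. Hence
$$
J\,M^{-1}\gamma=-\mathcal K_k'\,\gamma .
$$
By the Perron–Frobenius theorem, the leading eigenvalue of $J$ is real and simple, with a positive left eigenvector. Pairing the last equation with this eigenvector shows that the eigenvalue has the sign of $-\mathcal K_k'$. The branch is therefore stable exactly where $\mathcal K_k'>0$, and its minimum is a saddle-node point.

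**Step 6: strict order of the thresholds.** Fix $Y$, and list the minority coordinates in the order of their states as $\xi=(\xi_0,\dots,\xi_{q-2})$. The equations for types $k$ and $k+1$ differ in one term only. The entry $\xi_k$ lies above the dominant state in the first case and below it in the second.

Evaluate both systems at the type-$k$ solution $\xi$. Put $x=Y-\xi_k$ and $\vartheta=\mu(\xi_k)-\mu(Y)$, so that $Ye^{-x}=\xi_ke^{-\vartheta}$. By Eq. (2), the inflow to $\xi_k$ in the second system exceeds that in the first by
$$
\begin{aligned}
g&=Y\,(D-U)(-x)+\xi_k\,(D-U)(x)\\
&=2\xi_k\Big\{e^{ax}\big[\sinh af-e^{-\vartheta}\sinh bf\big]+e^{bx}\big[e^{-\vartheta}\sinh af-\sinh bf\big]\Big\}.
\end{aligned}
$$
Now $\sinh af/\sinh bf\ge a/b>e^{2\rho}$, while $|\vartheta|=O(\rho f)<2\rho$. Hence $g>0$.

Let $\tilde\xi$ be the type-$(k+1)$ solution. Then $\bar M(\tilde\xi-\xi)=g\,\mathbf e_k$, where $\bar M$ is the average of $M$ for the second system over the segment from $\xi$ to $\tilde\xi$. Since $\mu$ is monotone on $(0,1)$, Eq. (8) holds along this segment. So $\bar M^{-1}$ is positive, and $\tilde\xi>\xi$ in every component.

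Thus $\mathcal K_{k+1}(Y)>\mathcal K_k(Y)$ for all $Y\geq1.03$, and $K_{k+1}>K_k$.

**Step 7: location of the thresholds.** The equation $G_k=0$ reads
$$\sum_{j\ne k}W_{kj}\big(e^{\theta_j+h\tau_{kj}}-1\big)=0.$$
The rates $W_{kj}$ agree up to factors $1+O(f)$. Therefore $\sum_j\theta_j=h(2k-q+1)+O(qhf)$, and
$$
\mathcal K_k(Y)=Y+(q-1)y+\frac{y}{1-y}\,h\,(2k-q+1)+O(qyhf).
$$
At $Y_s>1.03$ we have $(q-1)y/(1-y)=Y_s/(Y_s-1)$. In particular, $(q-1)y$ lies between positive absolute constants near $Y_s$. So $\mathcal K_k'(Y_s)=O(h)$, and $\mathcal K_k''$ is bounded below near $Y_s$.

It follows that $K_k=\mathcal K_k(Y_s)+O(h^2)$, which is Eq. (7). Finally, $K_s\le0.92q$ gives $K_k<0.95q$. ∎

### C. Phase transitions at strong driving

From now on, constants may depend on $q,\beta_1,\beta_2$. For $1\le k\le q-1$ define
$$
\Phi_k(x)=(1+b)x+\ln(e^{ax}+k-1)-\ln x,\qquad \kappa_k=\min_{x>0}\Phi_k(x).
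$$
Each $\Phi_k$ has positive second derivative and diverges at $0$ and $\infty$. Also $1+\ln2=\kappa_1<\kappa_2<\dots<\kappa_{q-1}$.

**Theorem 2.** Fix $q\ge3$, $\beta_1>\beta_2>0$ and $L>\kappa_{q-1}$. For all sufficiently large $f$ there are thresholds $K_1<\dots<K_{q-1}$, with
$$
K_k=h+\ln h+\kappa_k+o(1)\qquad(f\to\infty),\tag{10}
$$
such that the fixed points for $0<K\le h+\ln h+L$ are exactly:

- one stable point dominated by state 0;
- for each $k$ with $K_k<K$, one stable and one unstable point dominated by state $k$, which merge in a saddle-node bifurcation at $K_k$.

All $q$ stable points persist, and remain stable, for every larger $K$.

As $K$ decreases from $h+\ln h+L$, the number of stable points thus goes through $q,q-1,\dots,1$, in the order conjectured in Ref. [12]. We first treat fixed points close to a pure state.

**Lemma 2.** There are $\delta,c>0$ with the following property. Suppose either

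(a) $K\ge1$ and $K(e^{h-K}+e^{-2bK})\le c$, with $k$ arbitrary, or

(b) $e^{-h}\le c$ and $k=0$, with $K>0$ arbitrary.

Then exactly one fixed point has $m:=\sum_{j\ne k}y_j\le\delta$. It is stable and depends continuously on $K$.

*Proof.* Work in the region $m\le\min(\delta,K)$. Let $W_*$ be the infimum of the return rates $W_{jk}$, and let $r$ be the supremum of $\sum_{j\neq k}W_{kj}/W_*$.

In case (a), $W_*\ge U(K)/C$ and $r\le C(e^{h-K}+e^{-2bK})$. In case (b), $W_*\ge e^{a(f+K)}/C$ and $r\le Ce^{-h-K}$. In both cases $r$ and $Kr$ are at most $Cc$.

Let $\pi(y)$ be the stationary distribution of the linear chain with rates $W_{ij}(y)$. Fixed points are the solutions of $y=K\pi(y)$. Flux balance at $k$ gives
$$
K\sum_{j\ne k}\pi_j\le Kr.\tag{11}
$$
By the spanning-tree formula [13], each $\ln\pi_j$ has bounded derivatives in $y$. For $c$ small relative to $\delta$, the map $y\mapsto K\pi(y)$ therefore preserves the region and has Lipschitz constant $O(Kr)<1$. This proves existence, uniqueness and continuity.

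Upward fluxes out of minority states are at most $C\delta W_*$, and fluxes out of $k$ are at most $KrW_*$. By cut balance, all fluxes are at most $C(\delta+c)W_*$.

Equation (5) differs from the linear master equation with rates $W_{ij}$ by terms bounded by a flux times $|v|$. For $\|v\|=\sum_{j\ne k}|v_j|$ and $\sum_jv_j=0$, we obtain
$$
\frac{d\|v\|}{dt}\le-W_*\,[1-r-C(\delta+c)]\,\|v\|.
$$
The bracket is positive for small $\delta$ and $c$. ∎

*Proof of Theorem 2.* We may enlarge $L$. Put $Y_0=h+\ln h$.

**Step 1: localization.** Consider any sequence of fixed points with $f\to\infty$ and $K\le Y_0+L$. Put $\psi_j=y_je^{-ay_j}$.

For $l\ge1$, the outflow from $l$ is at least $T_{l0}\ge e^{af}\psi_l$. The inflow is at most $e^{ay_l}\big(e^{af}\sum_{j>l}\psi_j+Ce^{bf}\big)$. Hence
$$
y_le^{-2ay_l}\le\sum_{j>l}\psi_j+Ce^{-h}.
$$
Downward induction on $l$ shows that, along a subsequence, each $y_l$ with $l\ge1$ tends to 0 or to $\infty$. If all tend to 0, the fixed point is the one in Lemma 2(b).

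Otherwise, let $k\ge1$ be the highest state with $y_k\to\infty$. Across the cut just below $k$, the upward flux is at most $q\sum_{i<k}T_{ik}$, and the downward flux is at least $\sum_{i<k}T_{ki}$. So $T_{ki}\le qT_{ik}$ for some $i<k$. By Eq. (4),
$$
\mu_k+h-\ln q\le\mu_i\le-1.\tag{12}
$$
This forces $y_k\ge Y_0-C$. Since $K\le Y_0+L$, the difference $t=y_k-Y_0$ and all other coordinates are bounded. In particular, $y_l\to0$ for $l\ne0,k$.

Now $\mu_k+h$ is bounded, so Eq. (12) bounds $y_i$ away from 0, and thus $i=0$. Hence $x=y_0$ stays in a compact subset of $(0,\infty)$.

**Step 2: limiting equations.** Put $R=e^{b(f+Y_0)}$. For $l\ne0,k$ write $y_l=\varepsilon_l\zeta_l$, where
$$
\varepsilon_l=Re^{-af}\quad(l<k),\qquad \varepsilon_l=Re^{-a(f+Y_0)}\quad(l>k).
$$
Both scales tend to 0, because $Re^{-af}=e^{bY_0-h}$.

All upward fluxes are $O(R)$, since $\rho Y_0-f\to-\infty$. By cut balance all fluxes are $O(R)$, so the $\zeta_l$ are bounded. Using $Y_0e^{h-Y_0}\to1$, we find for $0<l'<l<k<j$
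$$
\begin{gathered}
T_{k0}/R\to e^{a(x-t)},\qquad T_{0k}/R\to xe^{b(t-x)},\qquad T_{kl}/R\to e^{-at},\\
T_{l0}/R\to e^{ax}\zeta_l,\qquad T_{ll'}/R\to\zeta_l,\qquad T_{jk}/R\to e^{at}\zeta_j .
\end{gathered}
$$
Here the limits not involving $l'$ hold for every $0<l<k$. Every other flux is $o(R)$. The convergence holds with all derivatives on compact sets of $(x,t,\zeta)$, as is seen from Eq. (1). Thus $\dot y_l/R$ converges to
$$
\begin{aligned}
E_0&=e^{a(x-t)}+e^{ax}\sum_{0<l<k}\zeta_l-xe^{b(t-x)},\\
E_l&=e^{-at}+\sum_{l<j<k}\zeta_j-(e^{ax}+l-1)\zeta_l\qquad(0<l<k),\\
E_l&=-e^{at}\zeta_l\qquad(l>k).
\end{aligned}
$$
The equations $E_l=0$ with $l\ne0$ are triangular and determine $\zeta$. Adding those with $0<l<k$ to $E_0=0$ leaves
$$
e^{-at}(e^{ax}+k-1)-xe^{b(t-x)}=0.\tag{13}
$$
The left side has negative derivative in $t$, and its zero is given by $t+x=\Phi_k(x)$.

By the implicit function theorem, the fixed points form a curve parametrized by $x$, on which
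$$
K=Y_0+\Phi_k(x)+o(1)
$$
together with two derivatives. This proves the count and Eq. (10).

**Step 3: stability.** At fixed $K$, use $(x,\zeta)$ as coordinates and measure time in units of $1/R$. Let $J_{\zeta\zeta}$ be the Jacobian in $\zeta$ of $(\dot y_l/R)_{l\ne0,k}$. Its limit has negative diagonal and is strictly diagonally dominant by columns. Hence $\lambda\operatorname{diag}(\varepsilon_l)-J_{\zeta\zeta}$ has a uniformly bounded inverse for $\operatorname{Re}\lambda\ge0$.

Eliminating $\zeta$ reduces the eigenvalue problem in this half-plane to a scalar equation $\lambda=S(\lambda)$. The function $S$ is bounded, real on the real axis, and satisfies $S'=O(\max_l\varepsilon_l)$. So there is no such eigenvalue if $S(0)<0$, a simple zero one if $S(0)=0$, and a positive one if $S(0)>0$.

Let $\mathcal E(x,K)$ be $\dot x$ after the stationary equations for $\zeta$ have been solved. It converges to the left side of Eq. (13) at $t=K-Y_0-x$, so $\partial_K\mathcal E<0$. Along the curve of fixed points,
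$$S(0)=\partial_x\mathcal E=-\partial_K\mathcal E\,\frac{dK}{dx}.$$
The branch with the smaller $x$ is therefore stable, and the other one is unstable.

**Step 4: persistence.** For large $L$ and $f$, Lemma 2(a) applies to every $K\ge Y_0+L$. At $K=Y_0+L$ the stable branch has $x=O(e^{-L})$, so it coincides with the fixed point of that lemma. Lemma 2(b) covers $k=0$ for all $K$. ∎

## IV. Emergence of a collective heat engine

For any fixed force, Lemma 2(a) gives a stable fixed point dominated by each state $k$ once $K$ is large. Let $P_k$ be its power.

**Theorem 3.** For fixed $q$, $\beta_1>\beta_2$ and $F>0$, as $K\to\infty$,
$$
-P_k=\frac{2F}{q-2}\,e^{-bK}\Big[k\,e^{-bf}-(q-1-k)\,e^{bf}+o(1)\Big].\tag{14}
$$
At strong coupling, branch $k$ is therefore a heat engine if
$$
k>(q-1-k)\,e^{\beta_2F/(q-2)},\tag{15}
$$
and it consumes work if the opposite strict inequality holds.

*Proof.* At fixed $f$ we have $W_{jk}\ge e^{aK}/C$ and $W_{kj}\le Ce^{-bK}$. Equation (11) gives $m=O(Ke^{-K})$. Hence
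$$T_{kj}=Ke^{-bK+bf\tau_{kj}}(1+o(1)).$$
Fluxes between minority states are $O(m)=o(Ke^{-bK})$. Balance at $j$ then gives $T_{jk}=T_{kj}(1+o(1))$.

In Eq. (6), the hyperbolic tangent for the pair $\{j,k\}$ tends to $-1$ if $j<k$ and to $+1$ if $j>k$. Summing over $j$ gives Eq. (14). Equation (15) follows from $2bf=\beta_2F/(q-2)$. ∎

Reference [12] associates the engine with $k=q-1$, which always satisfies Eq. (15). Other branches can satisfy it too. For the parameters $q=4$ and $\beta_2=F=1$ used there, $k=2$ is also an engine, since $2>e^{1/2}$. At fixed $F$, the fraction of branches satisfying Eq. (15) tends to $1/2$ as $q\to\infty$.

Reference [12] also asks whether the splitting and the engine are coupled. In this model both are controlled by the integer $2k-q+1$. For fixed $q$ and sufficiently small force, the branches that are engines at strong coupling are exactly those whose threshold is raised at first order in Eq. (7).

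## V. Results for the lattice model

Consider nearest-neighbor interactions on $\mathbb Z^d$ or on a periodic box, with $d\ge2$ and coordination number $z=2d$. A unit with $m_j$ neighbors in state $j$ jumps from $i$ to $j$ at the rate in Eq. (1), with $x=K(m_j-m_i)$.

We compare the set of sites in state 0 with an Ising model. Such projections have been used for equilibrium Potts dynamics [14,15]. Here the force supplies a positive Ising field. Define $A=1+(q-2)e^{-bzK}$ and
$$
h'=h-\tfrac12\ln[(q-1)A],\qquad K'=K-\frac1{2z}\ln\frac{q-1}{A}.
$$
We have $K'>0$, because $(q-1)/A\le e^{bzK}$.

Consider the Ising model with weight $\exp\big[\tfrac12K'\sum_{\langle uv\rangle}\eta_u\eta_v+\tfrac12h'\sum_u\eta_u\big]$. We use three standard facts, valid for $h'>0$ [16]:

- its Gibbs state is unique, and finite-volume states converge to it for any boundary condition;
- its density $p$ of plus spins exceeds $1/2$;
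- $p\to1$ as $K'\to\infty$, uniformly in $h'>0$.

**Theorem 4.** Suppose $h'>0$. For every $\delta>0$ there are finite $t_0$ and $\ell$ such that
$$
\operatorname{Prob}\big(s_u(t)=0\big)\ge p-\delta\qquad\text{for all }t\ge t_0 ,
$$
where $s_u(t)$ is the state of site $u$. This holds for every site and every initial configuration, on $\mathbb Z^d$ and on every periodic box of side larger than $\ell$.

*Proof.* Let a site have $m$ neighbors in state 0. If the site is not in state 0, it jumps there at a rate at least
$$c^+(m)=D(K(2m-z)).$$
If it is in state 0, convexity of $U$ bounds its total escape rate by
$$
c^-(m)=U(K(z-2m))+(q-2)\,U(-Km).
$$
The function $c^+$ is increasing and $c^-$ is decreasing.

Since $U'/U\ge b$,
$$
\ln\frac{c^-(m)}{U(K(z-2m))}\le\ln\big[1+(q-2)e^{-bK(z-m)}\big]\le(K-K')(2m-z)+h-h'.
$$
The last inequality holds because the middle expression is convex in $m$, and the right side is its chord between $m=0$ and $m=z$. By Eq. (2),
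$$
c^-(m)\le\tilde c^-(m):=c^+(m)\,e^{-K'(2m-z)-h'}.
$$

Let an Ising spin with $\tilde m$ plus neighbors flip up at rate $c^+(\tilde m)$ and down at rate $\tilde c^-(\tilde m)$. This dynamics is reversible for the Ising weight above. Run it in a box of side $\ell$ centered at $u$, with minus boundary condition and all spins initially minus.

The two processes can be coupled so that $\eta_v=+1$ always implies $s_v=0$. Indeed, this relation gives $\tilde m\le m$ at every site, and only two kinds of move could violate it:

- An upward Ising flip at a site with $s_v\ne0$. It can be paired with a Potts jump to 0, since $c^+(\tilde m)\le c^+(m)$.
- A Potts jump out of 0 at a plus site. It can be paired with a downward flip, since $c^-(m)\le c^-(\tilde m)\le\tilde c^-(\tilde m)$.

Choose $\ell$ so that the Gibbs probability of $\eta_u=+1$ in the box is at least $p-\delta/2$. Then choose $t_0$ so that this finite chain is within $\delta/2$ of equilibrium for all $t\geq t_0$. Neither choice depends on the size or the initial state of the Potts system. ∎

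The hypothesis holds at strong coupling whenever $(\beta_1-\beta_2)F/(q-2)>\ln(q-1)$. For the square-lattice parameters $q=3$, $F=1$, $\beta_1=2$, $\beta_2=1$ of Ref. [12], it holds for all $-\epsilon\ge0.52$.

Under this hypothesis, state 0 has density above $1/2$ in every stationary state on $\mathbb Z^d$. No stationary phase is dominated by a state $k\ge1$, and this excludes all the engine branches of Sec. IV.

Reference [12] states that the lifetime of these branches grows exponentially with the system size. Theorem 4 shows that the time at which the mean density of state 0 passes $1/2$ is bounded in the size. This time can be very long at strong coupling, so there is no conflict with the simulations of at most 400 units reported there. The behavior is that of nucleation in an Ising model in a field [17].

## VI. Conclusions

The ordered phase of the MF driven Potts model splits for every $q\ge3$, at both weak and strong driving. In both regimes the ordered states disappear in decreasing order of their label. Strong driving gives the conjectured $q-1$ transitions, located by Eq. (10). Weak driving, which includes large $q$ at any fixed force, gives $q$ transitions, located by Eq. (7), and an additional disordered state.

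At strong coupling, Eq. (15) identifies the branches that extract work. On the lattice, under the condition of Theorem 4, these branches are transients whose lifetime stays bounded as the system grows.

Several cases remain open. The MF theorems do not cover intermediate forces at fixed $q$, and we have not evaluated $f_0$. Theorem 1 does not describe the loss of the disordered state in $0.95q<K<1.05q$. Theorem 2 does not exclude further stable points, away from the pure states, for $K>h+\ln h+L$. Theorem 4 does not cover forces with $h\le\frac12\ln(q-1)$, which include the $q=4$, $F=1$ simulations of Ref. [12].

## References

[1] U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).

[2] H. Vroylandt, M. Esposito, and G. Verley, EPL **120**, 30009 (2017).

[3] F. S. Filho, G. A. L. Forão, D. M. Busiello, B. Cleuren, and C. E. Fiore, Phys. Rev. Res. **5**, 043067 (2023).

[4] J. Lee, arXiv:2110.03160.

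[5] C. Külske and D. Meißner, arXiv:2005.01405.

[6] C. Landim and I. Seo, arXiv:1607.01925.

[7] T. Herpich and M. Esposito, Phys. Rev. E **99**, 022135 (2019).

[8] I. N. Mamede, C. E. Fiore, G. A. L. Forão, K. Proesmans, and A. P. Vieira, arXiv:2511.02127.

[9] G. A. L. Forão, F. S. Filho, A. P. Vieira, B. Cleuren, D. M. Busiello, and C. E. Fiore, Phys. Rev. Res. **7**, L032049 (2025).

[10] G. A. L. Forão, J. Berx, T. Van Vu, and C. E. Fiore, arXiv:2512.12764.

[11] I. V. G. Oliveira, F. S. Filho, B. Cleuren, and C. E. Fiore, arXiv:2612.33672.

[12] V. T. Henkes, G. A. L. Forão, A. C. Barato, and C. E. Fiore, arXiv:2609.28148.

[13] J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976).

[14] R. Gheissari, A. Sly, and Y. Sohn, arXiv:2505.15783.

[15] Z. Li and A. Sly, arXiv:2610.27673.

[16] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 3.

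[17] R. H. Schonmann, Commun. Math. Phys. **161**, 1 (1994).
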